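\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{notation}[teo]{Notation}

\begin{document}
\title[The sharp constant in parametric approximation]{The sharp constant in the parametric approximation of piecewise analytic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curve is approximated parametrically when, after a monotone change of
parameter, it is uniformly close to a polynomial curve. We prove that a plane
curve made of $s+1$ analytic arcs can be approximated in degree $n$ with error
$\exp(-(\frac{\pi^2}{2s}-o(1))\frac n{\log n})$, and that the constant
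$\frac{\pi^2}{2s}$ is exact for chains of arcs of distinct ellipses and hyperbolas.
This determines the sharp constant in Sendov's problem on piecewise analytic
functions. We also show that $n/\log n$ is the optimal order of the exponent when
compact connected subanalytic sets of any dimension are approximated by
polynomial images of a cube.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Se} Sendov proposed to approximate a continuous function $f$ on
$[-1,1]$ after a polynomial change of variable. The error in degree $n$ is
$$\varepsilon_n(f)=\inf_{P,Q}\ \max_{|t|\le1}|f(P(t))-Q(t)|,$$
where $P,Q$ are real polynomials of degree at most $n$, $P$ is increasing on
$[-1,1]$ and $P(\pm1)=\pm1$. In geometric terms, the graph of $f$ is replaced by
the polynomial curve $(P,Q)$.

The basic problem is to find how fast $\varepsilon_n(f)$ tends to $0$ when $f$ is
piecewise analytic. The closest earlier work is the following:

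\noindent
- Sendov \cite{Se} and Szabados \cite{Sz} obtained bounds of the form $\exp(-c\sqrt n)$;\\
- the same class of functions was then studied by Popov and Iliev \cite{PI} and by Konyagin \cite{K};\\
- for the parallel problem of rational approximation, the logarithm of the error is
asymptotic to $-\kappa\sqrt n$, with an explicit $\kappa$ depending on the orders of the
singularities (see \cite[Theorem 12.1]{G}, which completes work of Vyacheslavov).

We have not been able to consult the text of \cite{K}. It may well contain the
order $n/\log n$ for $\log(1/\varepsilon_n(f))$, and we claim no priority for that order.
As far as we know, the sharp constant has remained undetermined.

Here we determine it. If $f$ is continuous and consists of $s+1$ analytic pieces, then
$$\liminf_{n\to\infty}\ \frac{\log n}{n}\,\log\frac1{\varepsilon_n(f)}\ \ge\ \frac{\pi^2}{2s},$$
however small the domains of analyticity of the pieces may be. If the pieces are
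arcs of distinct ellipses or hyperbolas, the limit exists and equals $\pi^2/(2s)$.
For instance
$$\varepsilon_n\Big(\frac{|x|}{2+x}\Big)=\exp\Big(-\big(\tfrac{\pi^2}2+o(1)\big)\frac n{\log n}\Big).$$
We prove both statements for plane curves that need not be graphs, so the
estimate applies to every compact semianalytic arc in $\R^2$. We then show that a
compact connected subanalytic set of dimension $d$ lies within Hausdorff distance
$\exp(-cn/\log n)$ of the image of $[-1,1]^d$ under a polynomial map of degree $n$,
and that this order is optimal for every $d\ge1$.

Our construction starts from the double exponential substitution of Takahasi and
Mori \cite{TM}; see \cite{AMR} for its use with Chebyshev expansions. Truncating the
resulting expansions gives half of the sharp constant. The other half comes from
adding a small oscillation of frequency $n$ to one coordinate: through the curvature
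of the arc, it lets us cancel the error at the frequencies between $n$ and $2n$.
That a free parametrization can raise the order of approximation is a familiar idea
in geometric Hermite interpolation \cite{BHS, HK}, where the degree is fixed and the
arc shrinks. The converse estimate uses the limit on how fast a bounded
holomorphic function can decay along a strip, a principle which also underlies
Sugihara's work on the optimality of the double exponential formula \cite{Su}.

Some questions are left open. We do not know whether the limit equals $\pi^2/(2s)$
for a generic piecewise analytic curve, nor what the sharp constant is for curves in $\R^k$, $k\ge3$.

\section{Notation and preliminary results}

\begin{defi}
Let $s\ge1$. A \emph{piecewise analytic curve with $s$ joints} is a continuous map
$\gamma\colon[0,s+1]\to\R^2$ whose restriction to each $[j,j+1]$, $j=0,\dots,s$,
extends to a non-constant analytic map $\gamma_j$ on a neighborhood of that interval. We set
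$$\delta_n(\gamma)=\inf_{Z,\sigma}\ \max_{|t|\le1}\|Z(t)-\gamma(\sigma(t))\|,$$
where $Z\colon\R\to\R^2$ is polynomial of degree at most $n$ and
$\sigma\colon[-1,1]\to[0,s+1]$ is continuous, non-decreasing and onto.
A function $f$ on $[-1,1]$ is \emph{piecewise analytic with $s$ joints} if its graph is
such a curve $\gamma$, with first coordinate affine and increasing on each $[j,j+1]$.
\end{defi}

In the last case $\delta_n(\gamma)\le\varepsilon_n(f)$.

Throughout the paper $n\to\infty$ and
$$L=\log n,\qquad N=n/L,\qquad M=2\lceil n/\sqrt L\,\rceil ,$$
so that $N=o(M)$ and $M=o(n)$. Auxiliary functions may depend on $n$, and assertions about them
are made for large $n$. The letters $c,c',C$ denote positive constants independent of $n$.

We put $t=-\cos\theta$, which identifies polynomials in $t$ with even trigonometric
polynomials. Functions of $\theta$ will be even, $2\pi$-periodic and real on $\R$.
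The letters $J,K$ denote symmetric finite unions of closed intervals of
$\T=\R/2\pi\mathbb Z$, independent of $n$.

\begin{notation}
For $h\ge0$ let $J(h)=\{\theta+iy\ |\ \theta\in J,\ |y|\le h/L\}$. The \emph{exponent} of a function $g$ on $J(h)$ is
$$[g]_{J,h}=\limsup_{n\to\infty}\frac1N\log\sup_{J(h)}|g| ,$$
and $[g]_h=[g]_{\T,h}$. We say that
\begin{enumerate}
\item $g$ is \emph{negligible} on a set if its exponent there is $-\infty$;
\item $g$ is \emph{carried by} $K$ if it is negligible on $J(h)$ whenever $J\cap K=\emptyset$
and $g$ is defined on $J(h)$;
\item a polynomial has \emph{type} $\lambda$ if its degree is at most $(\lambda+o(1))n$.
\end{enumerate}
\end{notation}

We need a truncation of Fourier series that acts locally. Let $W(z)=(\sin z/z)^M$ and, for $\lambda>0$,
$$T_\lambda g(z)=\int_\R g(u)\,\frac{\sin\lambda n(z-u)}{\pi(z-u)}\,W(z-u)\,du .$$
Since $W$ is the Fourier transform of a probability measure on $[-M,M]$, the operator
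$T_\lambda$ multiplies the $k$-th Fourier coefficient by a number in $[0,1]$, which is $1$ for
$|k|<\lambda n-M$ and $0$ for $|k|>\lambda n+M$. In particular $T_\lambda g$ is a polynomial of type $\lambda$.

\begin{lem}\label{filter}
Let $g$ be measurable, with $[g]_0<\infty$.
\begin{enumerate}
\item $[T_\lambda g]_h<\infty$ for all $h$. If $g$ is carried by $K$, so is $T_\lambda g$.
\item If $g$ is holomorphic on $K(h)$, $J\subset\inte K$ and $0\le b<h$, then
$$[g-T_\lambda g]_{J,b}\le[g]_{K,h}-\lambda(h-b).$$
\item If $J\subset\inte K$, there is a polynomial $\chi$ of type $0$, carried by $K$, with
$[\chi]_h\le0$ and $[\chi-1]_{J,h}=-\infty$ for all $h$. We call it a cut-off for $(J,K)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\im z=O(1/L)$. Then $|W(z)|\le e^{M|\im z|}=e^{o(N)}$ and
$|e^{\pm i\lambda nz}|\le e^{O(N)}$. Moreover, for each fixed $\rho>0$, we have
$|W(z)|\le e^{-cM}|z|^{-2}$ when $|\re z|\ge\rho$. Hence the part of the integral where
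$|\re(z-u)|\ge\rho$ is negligible, and (1) follows. The same estimates give (3), if $\chi$ is
the convolution of $W/\int_\R W$ with the indicator function of a closed neighborhood of $J$ in $\inte K$.

For (2) let $z\in J(b)$ and consider the rectangle $|\re(u-z)|\le\rho$, $|\im u|\le h/L$, with $\rho$
so small that it lies in $K(h)$. Replace its real segment by the lower half of its
boundary and write the sine as a difference of exponentials. Then move the term
containing $e^{-i\lambda n(z-u)}$ to the upper half of the boundary. The residue at $u=z$ contributes $g(z)$.
The vertical sides are negligible, and on the horizontal sides the
exponentials are at most $e^{-\lambda(h-b)N}$.
\end{proof}

For the lower bounds we use the variable $\zeta=L\theta$. By Bernstein's inequality, a polynomial of
degree at most $kn$ which is bounded by $C$ on $[-1,1]$ becomes an entire function of $\zeta$ bounded by $Ce^{kN|\im\zeta|}$.

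\begin{lem}\label{disc}
For every $a>0$ there are $\rho_0,c>0$ with the following property. Let $E$ be entire with
$|E(\zeta)|\le Ce^{2N|\im\zeta|}$, let $x\in\R$ and $0<\rho\le\rho_0$. If $|E|\le Ce^{-aN}$ on a closed subset of
$[x-\rho,x+\rho]$ of measure at least $\rho$, then $|E(\zeta)|\le Ce^{-cN}$ for $|\zeta-x|\le2\rho$.
\end{lem}
\begin{proof}
In the disc $|\zeta-x|<4\rho$ consider the Green potential of normalized Lebesgue measure on the
subset. It is bounded above everywhere, and below on $|\zeta-x|\le2\rho$, by positive absolute constants.
So on the smaller disc the harmonic measure of the subset is at least an absolute constant $\omega_0>0$.
There the two constants theorem gives $|E|\le Ce^{(8\rho-a\omega_0)N}$. Take $\rho_0=a\omega_0/16$.
\end{proof}

The next lemma says that a function without zeros needs a long interval to leave a value to which it is very close.

\begin{lem}\label{strip}
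Fix $\rho,b,\Lambda>0$ and let $x=x_n\ge0$. Let $\varphi$ be holomorphic, with $e^{-CN}\le|\varphi|\le e^{CN}$, on
$$\{-\rho<\re\zeta<x+1,\ |\im\zeta|<\rho\}\cup\{\Lambda<\re\zeta<x+1,\ |\im\zeta|<b\}.$$
If $|\varphi-1|\le e^{-cN}$ on $[-\rho/2,0]$ and $|\varphi(x)-1|\ge c$, then $x\ge(2b/\pi-o(1))L$.
\end{lem}
\begin{proof}
We may assume $x=O(L)$. Let $g$ be the branch of $\log\varphi$ which is $O(e^{-cN})$ on $[-\rho/2,0]$.
Since $|\re g|\le CN$, we have $g'=O(N)$ at any fixed distance from the boundary.
Fix $b''<b'<b$. Then $|g|\le n^2$ on the smaller domain obtained by replacing $\rho,b,\Lambda,x+1$ with
$3\rho/4,b',\Lambda+1,x+\frac12$. On that domain $v=\log(n^2/|g|)$ is non-negative and superharmonic.
It is at least $cN$ on $[-\rho/2,0]$, and $v(x)=O(L)$.

On any fixed subdomain containing $[-\rho/2,0]$, the function $v$ is at least $cN$ times the harmonic
measure of this segment. This shows first that $x\to\infty$, and then that $v\ge c'N$ for
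$\re\zeta=\Lambda+2$, $|\im\zeta|\le b''$. Put $\kappa=\pi/(2b'')$. By the minimum principle,
$$v(\zeta)\ge c'N\cos(\kappa\im\zeta)\,\frac{\sinh\kappa(x+\frac12-\re\zeta)}{\sinh\kappa(x-\Lambda-\frac32)}$$
for $\Lambda+2\le\re\zeta<x+\frac12$, $|\im\zeta|\le b''$. At $\zeta=x$ we get $Ne^{-\kappa x}=O(L)$, that is
$\kappa x\ge(1-o(1))L$. Now let $b''\to b$.
\end{proof}

\section{Main theorems}

We first treat one arc at a time. Put $\theta_0=0$, $\theta_{s+1}=\pi$ and
$\theta_j=(2j-1)\pi/(2s)$ for $1\le j\le s$. The arc $\gamma_j$ will be described while $\theta$ runs through $[\theta_j,\theta_{j+1}]$.

\begin{lem}\label{parameter}
Let $0\le j\le s$, $0<\beta<\pi^2/(4s)$ and $B>0$, and let $\mathcal U$ be a complex neighborhood of $[j,j+1]$.
There are a function $X$, and a symmetric open set $\Omega\subset\T\setminus\{0,\pi\}$ and a set $K_0\subset\Omega$ which are independent of $n$, such that:
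\begin{enumerate}
\item $X$ is non-decreasing on $[0,\pi]$ with values in $[j,j+1]$; $X-j$ is negligible on $[0,\theta_j]$ and
$X-j-1$ on $[\theta_{j+1},\pi]$, and these two sets do not meet $\Omega$;
\item $X$ maps $J(h)$ holomorphically into $\mathcal U$ if $h=\beta$, and also if $h=B$ and $J\cap K_0=\emptyset$;
\item if in \textup{(2)} we have $J\subset\Omega$, then $[1/X']_{J,0}\le0$, and for every $\mu$ meromorphic near $[j,j+1]$
the function $\mu(X)$ is holomorphic on $J(h)$ with exponent at most $0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tau>0$ be small. Choose a polynomial $\alpha$ in $t$, independent of $n$ and with $d\alpha/dt>0$ on $[-1,1]$,
which as a function of $\theta$ has the following properties:

\noindent
- $\alpha(\theta_j)<-1$, except that $\alpha(0)=0$ if $j=0$;\\
- $\alpha(\theta_{j+1})>1$, except that $\alpha(\pi)=0$ if $j=s$;\\
- $|\alpha'|<\pi/(2\beta)$ everywhere, and $|\alpha'|<\tau$ wherever $\alpha=0$ or $|\alpha|\ge1$.

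\noindent
The mean slope on $[\theta_j,\theta_{j+1}]$ only has to exceed $2s/\pi$, which is less than $\pi/(2\beta)$. So a $C^1$ function
of $t$ with these properties exists, and it can be replaced by a $C^1$-close polynomial. Set
$$\Omega=\{0<|\alpha|<1\},\qquad K_0=\{|\alpha'|\ge\tau\},\qquad X=\ell(\tanh\sinh(L\alpha)),$$
where $\ell$ is the increasing affine map of $[-1,1]$ onto $[j,j+1]$ (of $[0,1]$ if $j=0$, of $[-1,0]$ if $j=s$).
Since $\sinh L\sim n/2$, (1) holds.

For $y=O(1/L)$ we have
$$w:=L\alpha(\theta+iy)=L\alpha(\theta)+iLy\alpha'(\theta)+O(1/L).$$
The function $\tanh\sinh w$ is holomorphic and bounded for $|\im w|\le1$, hence Lipschitz for $|\im w|\le1/2$.
If $\tau$ is small enough, this proves (2) over the set $\{|\alpha'|\le\tau\}$.

Now let $J\subset\Omega$ be as in (3). On $J(h)$ we have $|\im w|\le\pi/2-c$, and $c\le|\alpha|\le1-c$ on $J$. Hence
$|\re\sinh w|$ lies between $n^{c'}$ and $n^{1-c'}$. So the distance from $X$ to $\{j,j+1\}$ tends to $0$
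uniformly, but is at least $e^{-o(N)}$. Taking $J=K_0$ completes (2). It also gives the assertion on $\mu$,
because a non-zero $\mu$ is comparable to a power of this distance. Finally
$X'=\ell'L\alpha'\cosh w/\cosh^2(\sinh w)$, and $\alpha'\ne0$ on $J$.
\end{proof}

For $b<\beta$, the truncation $T_1\gamma_j(X)$ has an error of exponent at most $-b$. The following lemma almost doubles this exponent.

\begin{lem}\label{doubling}
Let $\gamma_j=(\xi,\psi)$ be non-constant and analytic near $[j,j+1]$, and let $0<b<\pi^2/(4s)$, $0<\eta<1/2$.
There are polynomials $U,V$ of type $1+\eta$ and a continuous non-decreasing $\widetilde X\colon[0,\pi]\to[j,j+1]$ such that:
\begin{enumerate}
\item $\widetilde X-j$ is negligible on $[0,\theta_j]$ and $\widetilde X-j-1$ on $[\theta_{j+1},\pi]$;
\item $[(U,V)-\gamma_j(\widetilde X)]_0\le-(2-\eta)b$;
\item if $\xi$ is affine and increasing, $dU/dt\ge-e^{-2bN+o(N)}$ on $[-1,1]$.
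\end{enumerate}
\end{lem}
\begin{proof}
Exchanging the coordinates if necessary, we assume that $\xi$ is not constant. Fix $\beta\in(b,\pi^2/(4s))$ and put
$$\omega=\eta(\beta-b)/3,\qquad B=b+2b/\eta .$$
Apply Lemma \ref{parameter}, with $\mathcal U$ relatively compact in a domain where $\gamma_j$ is holomorphic.
Choose $K_0\subset K_1\subset\dots\subset K_6\subset\Omega$, each in the interior of the next, and write $K=K_5$.
Let $\chi_0$ and $\chi$ be cut-offs for $(K_1,K_2)$ and $(K_3,K_4)$.

On $K(b)$ we have $|\xi'(X)|\ge e^{-o(N)}$, while the derivatives of $\xi$ and $\psi$ are bounded near $X$.
So for $z\in K(b)$ and any fixed $c>0$, the branch of $\xi^{-1}$ through $X(z)$ is defined on the disc of radius $e^{-cN}$
about $\xi(X(z))$. On this disc the first three derivatives of $\xi^{-1}$ and of $F=\psi\circ\xi^{-1}$ are at most $e^{o(N)}$.
We always use this branch, omitting $z$ from the notation. The functions
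$$D_1=F'(\xi(X)),\qquad D_2=F''(\xi(X))$$
have the form $\mu(X)$, with $\mu=\psi'/\xi'$ and $\mu=(\psi'/\xi')'/\xi'$ respectively. Put
$$U_0=T_\eta\,\xi(X),\qquad V_0=T_\eta\,\psi(X).$$
If $\gamma_j$ lies on a line, then $V_0=F(U_0)$; we take $U=U_0$, $V=V_0$ and go directly to \eqref{final} below,
which then follows from Lemma \ref{filter}. Otherwise Lemma \ref{parameter} (3) also applies to $1/D_2$, and we put
$$G_1=T_\eta(\mathbf 1_{K_6}D_1),\qquad G_2=T_\eta(\mathbf 1_{K_6}/D_2).$$
Let $g$ be any of $U_0-\xi(X)$, $V_0-\psi(X)$, $G_1-D_1$, $G_2-1/D_2$. Lemma \ref{filter} (2), with $h=\beta$ and with $h=B$, gives for $J\subset K$
\begin{equation}\label{first}
[g]_{J,b}\le-3\omega,\qquad\text{and}\qquad[g]_{J,b}\le-2b\quad\text{if }J\cap K_0=\emptyset .
\end{equation}
For the first two differences the condition $J\subset K$ is not needed.

We now introduce the oscillation
$$H=2e^{-(b+\omega)N}\chi\cos n\theta .$$
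It has type $1$, is carried by $K_4$, and satisfies $[H]_b\le-\omega$ and $[H]_0\le-b$. Let
$\Phi(U)=F(U)+HF'(U)$. For functions on $K$ write $g_1\equiv g_2$ if $g_1-g_2$ is the sum of a polynomial of type $1+\eta$
carried by $K_4$ and of a function with exponent at most $-(2-\eta)b$ on $K(0)$.
\smallskip

{\bf Claim:} for each integer $i\ge0$ there are a polynomial $u_i$ of type $1$ and a holomorphic function $E_i$ on $K(b)$,
both carried by $K_2$, such that
$$[u_i]_b\le-2\omega,\qquad[E_i]_{K,b}\le-(i+3)\omega,\qquad\Phi(U_0+u_i)-V_0\equiv E_i .$$

For $i=0$, by \eqref{first} we can take $u_0=0$ and $E_0=\chi_0\,(\Phi(U_0)-V_0-HG_1)$.

Assume the Claim for $i$ and extend $E_i$ by $0$ outside $K$. By Lemma \ref{filter}, using (2) on $K_3$ and (1) elsewhere,
$E_i\equiv T_{2-\eta}E_i$. Hence
$$E_i\equiv r:=(T_{2-\eta}-T_{1+\eta})E_i=\sum_k r_k\cos k\theta,$$
where $(1+\eta)n-M\le k\le(2-\eta)n+M$. In the integral defining a Fourier coefficient of $E_i$, move each interval of $K$
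to distance $b/L$ from the real axis. The vertical sides are negligible, so uniformly in $k$
$$|r_k|\le\exp\big(-(i+3)\omega N-kb/L+o(N)\big).$$
Put
$$q=\sum_kr_k\cos(k-n)\theta=2\,T_{3/2}(r\cos n\theta).$$
The first expression shows that $q$ has type $1-\eta$ and $[q]_b\le-(i+3)\omega-b$. The second shows that $q$, like $r$, is carried by $K_2$.
Since $2q\cos n\theta-r=\sum r_k\cos(2n-k)\theta$ has type $1-\eta$, we obtain
$$E_i\equiv2q\cos n\theta .$$

Let $p=-e^{(b+\omega)N}G_2\,q$ and $u_{i+1}=u_i+p$. Then $p$ has type $1$, is carried by $K_2$, and $[p]_b\le-(i+2)\omega$.
On $K(b)$, both $U_0+u_i$ and $U_0+u_{i+1}$ differ from $\xi(X)$ by functions of exponent at most $-2\omega$. So Taylor's formula gives
$$\Phi(U_0+u_{i+1})-\Phi(U_0+u_i)=D_1p+HD_2p+R,$$
with $|R|\le e^{-2\omega N+o(N)}|p|$. Now $G_1p\equiv0$ and $HD_2p=-\chi D_2G_2\cdot2q\cos n\theta$. We may therefore take
$$E_{i+1}=R+(D_1-G_1)p+(1-\chi D_2G_2)\,2q\cos n\theta .$$
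These three terms are carried by $K_2$. By \eqref{first}, and since $\chi-1$ is negligible on $K_3(b)$, their exponents on $K(b)$ are at most
$-(i+4)\omega$, $-(i+5)\omega$ and $-(i+6)\omega$. This proves the Claim.
\smallskip

Fix $i$ with $(i+3)\omega\ge2b$ and let $U=U_0+u_i+H$. As $[H^2]_0\le-2b$, we have $F(U)\equiv\Phi(U_0+u_i)\equiv V_0$.
So there is a polynomial $V$ of type $1+\eta$, with $V-V_0$ carried by $K_4$, such that
\begin{equation}\label{final}
\begin{gathered}
{}[V-F(U)]_{K,0}\le-(2-\eta)b,\qquad[U-\xi(X)]_b\le-\omega,\\
[(U,V)-\gamma_j(X)]_{J,b}\le-2b\quad\text{if }J\cap K_4=\emptyset .
\end{gathered}
\end{equation}
Let $\vartheta$ be a fixed smooth even function, equal to $1$ near $K_4$ and supported in $\inte K$, and set
$\widetilde X=X+\vartheta\,(\xi^{-1}(U)-X)$. On the support of $\vartheta$, Cauchy's estimates show that $(\widetilde X-X)'$ has negative exponent,
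whereas $|X'|\ge e^{-o(N)}$. Thus $\widetilde X$ is non-decreasing on $[0,\pi]$. It equals $X$ outside $\Omega$, which gives (1) and shows that its values lie in $[j,j+1]$.
Property (2) follows from \eqref{final}.

Finally let $\xi$ be affine and increasing. The same comparison gives $U'>0$ on $K\cap[0,\pi]$. Outside $K$, the first two
derivatives of $g=U-\xi(X)$ have exponent at most $-2b$, by \eqref{final} and Cauchy's estimates. Since $g'(0)=g'(\pi)=0$, there we have
$|g'|\le e^{-2bN+o(N)}|\sin\theta|$. This proves (3).
\end{proof}

\begin{teo}\label{upper}
Let $\gamma$ be a piecewise analytic curve with $s$ joints. Then
$$\delta_n(\gamma)\le\exp\Big(-\Big(\frac{\pi^2}{2s}-o(1)\Big)\frac n{\log n}\Big).$$
The same bound holds for $\varepsilon_n(f)$ if $f$ is a piecewise analytic function with $s$ joints.
\end{teo}
\begin{proof}
Fix $b,\eta$, let $U_j,V_j,\widetilde X_j$ be given by Lemma \ref{doubling}, and put
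$$Z=(P,Q)=\sum_{j=0}^s(U_j,V_j)-\sum_{j=1}^s\gamma(j),\qquad\sigma=\sum_{j=0}^s(\widetilde X_j-j).$$
On $[\theta_j,\theta_{j+1}]$, up to negligible terms, $\widetilde X_i=i+1$ for $i<j$ and $\widetilde X_i=i$ for $i>j$.
Hence $[Z-\gamma(\sigma)]_0\le-(2-\eta)b$. The function $\sigma$ is non-decreasing, and a negligible affine correction makes it onto $[0,s+1]$.

If $\gamma$ is the graph of $f$, then $dP/dt>-\tau_n$ for some $\tau_n=e^{-2bN+o(N)}$. Replace $P$ by the affine function of $P+\tau_nt$
which takes the values $\pm1$ at $\pm1$. It is increasing, and the change has exponent at most $-(2-\eta)b$.
As $f$ is Lipschitz, $[f(P)-Q]_0\le-(2-\eta)b$.

All degrees are at most $(1+2\eta)n$. So both bounds hold with the constant $(2-\eta)b/(1+2\eta)$, and we let $\eta\to0$, $b\to\pi^2/(4s)$.
\end{proof}

Some hypothesis is needed for the converse inequality. If all the $\gamma_j$ are polynomial, one can take for $\widetilde X_j-j$ normalized primitives of
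$(1-(t-t_j)^2/4)^m$, with $-1<t_0<\dots<t_s<1$, and the same sum gives $\delta_n(\gamma)=O(e^{-cn})$.

\begin{teo}\label{sharp}
Let $\gamma$ be a piecewise analytic curve with $s$ joints. Assume that each $\gamma_j$ lies on an ellipse or a hyperbola, and that
consecutive arcs lie on different conics. Then
$$\lim_{n\to\infty}\frac{\log n}n\log\frac1{\delta_n(\gamma)}=\frac{\pi^2}{2s}.$$
If $\gamma$ is the graph of a piecewise analytic function $f$ with $s$ joints, the same holds for $\varepsilon_n(f)$.
\end{teo}
\begin{proof}
Suppose that $a>0$ and that, for infinitely many $n$, there are $Z,\sigma$ as in the definition of $\delta_n$ with
$\|Z-\gamma(\sigma)\|\le e^{-aN}$. By Theorem \ref{upper} it is enough to show that $a\le\pi^2/(2s)$.

Regard $Z$ and $\sigma$ as even $2\pi L$-periodic functions of $\zeta$, and choose $\zeta_j\in(0,\pi L)$ with $\sigma(\zeta_j)=j$, $1\le j\le s$.
The points $\pm\zeta_j$ divide $\R/2\pi L\mathbb Z$ into $2s$ intervals. After a translation, the shortest one is $[0,l]$, with
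$$l\le\pi L/s.$$
It is mapped by $\sigma$ onto some $[j,j+1]$, and beyond each of its endpoints $\sigma$ runs through an adjacent interval.

Write the conic of $\gamma_j$ as $\ell_1\ell_2=1$, with $\ell_1,\ell_2$ independent complex affine functions, and let
$E=\ell_1(Z)\ell_2(Z)-1$. Then $|E|\le Ce^{2N|\im\zeta|}$ everywhere and $|E|\le Ce^{-aN}$ on $[0,l]$.
Since $\ell_1\circ\gamma_j$ is not constant, there is $x\in[0,l]$ at which $\ell_1(\gamma(\sigma))$ takes a fixed value different from
$\ell_1(\gamma(j))$ and $\ell_1(\gamma(j+1))$. After a reflection we may assume $x\le l/2$. Put
$$\varphi=\ell_1(Z)/\ell_1(\gamma(\sigma(0))).$$
Then $|\varphi(x)-1|\ge c$. Moreover $e^{-CN}\le|\varphi|\le e^{CN}$ wherever $|E|\le1/2$ and $\im\zeta$ is bounded.

Let $\rho=\min(l,\rho_0)$. By Lemma \ref{disc}, $|E|\le Ce^{-cN}$ within distance $2\rho$ of $[0,l]$. In particular
$(\ell_1\ell_2-1)(\gamma(\sigma))$ is exponentially small in $N$ on $[-\rho,0]$. On the adjacent arc, $(\ell_1\ell_2-1)\circ\gamma$ has a zero of finite order
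at the joint $\sigma(0)$. Since $\sigma$ is continuous, it follows that $|\sigma-\sigma(0)|\le e^{-c'N}$ on $[-\rho,0]$.
Decreasing $c'$, we get $|\varphi-1|\le e^{-c'N}$ there.

Lemma \ref{strip}, applied to $\varphi(\rho\zeta)$ with its three parameters equal to $1$, now gives $x/\rho\to\infty$.
Hence $\rho=\rho_0$ and $l\to\infty$.

Let $\omega(\zeta)$ be the angle under which $[0,l]$ is seen from $\zeta$, divided by $\pi$. In each half-plane $\log|E|-2N|\im\zeta|$ is subharmonic and bounded above, so
$$\log|E(\zeta)|\le\log C+N\big(2|\im\zeta|-a\,\omega(\zeta)\big).$$
Fix $b<a/2$. For $\Lambda<\re\zeta<l-\Lambda$ and $|\im\zeta|<b$ we have $\omega\ge1-2b/(\pi\Lambda)$. So $|E|\le1/2$ there if $\Lambda$ is a large constant.
Since $x+1\le l-\Lambda$, a second application of Lemma \ref{strip} gives
$$\Big(\frac{2b}\pi-o(1)\Big)L\le x\le\frac l2\le\frac{\pi L}{2s}.$$
Thus $b\le\pi^2/(4s)$ for every $b<a/2$, as required.
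\end{proof}

The same tools give the optimal order in every dimension. For a compact set $A\subset\R^k$ of dimension $d$, let $\Delta_n(A)$ be the
infimum of the Hausdorff distances between $A$ and $Z([-1,1]^d)$, where $Z\colon\R^d\to\R^k$ is polynomial of degree at most $n$.

\begin{teo}\label{subanalytic}
Let $d\ge1$.
\begin{enumerate}
\item If $A\subset\R^k$ is a compact connected subanalytic set of dimension $d$, there is $c>0$ such that
$\Delta_n(A)\le\exp(-cn/\log n)$ for large $n$.
\item If $A$ is the product of the graph of $|x|/(2+x)$, $|x|\le1$, with $[0,1]^{d-1}$, then
$\Delta_n(A)\ge\exp(-(4\pi^2+o(1))n/\log n)$.
\end{enumerate}
\end{teo}
\begin{proof}
(1) By the uniformization theorem \cite[Theorem 0.1]{BM}, a closed subanalytic set is the image of a real analytic manifold of the same
dimension under a proper analytic map. Hence $A=\bigcup_{i=1}^mg_i(I^d)$, where $I=[-1,1]$ and each $g_i$ is analytic near $I^d$.
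As $A$ is connected, allowing repetitions we may assume that there are $a_i,b_i\in I^d$ with $g_i(b_i)=g_{i+1}(a_{i+1})$ for $i<m$.

For $w\in I^{d-1}$ follow, for $i=1,\dots,m$ in turn, the image under $g_i$ of the polygonal path with vertices $a_i$, $(-1,w)$, $(1,w)$, $b_i$.
With $s+1=3m$, this defines a continuous surjection $\gamma\colon[0,s+1]\times I^{d-1}\to A$, whose restriction to each $[j,j+1]\times I^{d-1}$
extends to an analytic map $\gamma_j$. Take $X_j$ from Lemma \ref{parameter} and put
$$\Gamma(\theta,w)=\sum_{j=0}^s\gamma_j(X_j(\theta),w)-\sum_{j=1}^s\gamma_j(j,w).$$
As in Theorem \ref{upper}, the Hausdorff distance between $\Gamma([0,\pi]\times I^{d-1})$ and $A$ is negligible. Moreover $\Gamma$ is holomorphic
and uniformly bounded on the product of $\T(\beta)$ with a fixed complex neighborhood of $I^{d-1}$. So its Chebyshev coefficient of index $(k_1,\dots,k_d)$ in $(t,w)$ is
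$O(e^{-\beta k_1/L-c(k_2+\dots+k_d)})$. Keeping the indices with all $k_i\le n/d$ gives an error of exponent at most $-\beta/d$.

(2) Suppose that $a>0$ and $\Delta_n(A)<e^{-aN}$ for infinitely many $n$. Restrict the first two coordinates of $Z$ to a suitable segment of the cube.
We obtain a polynomial curve $(P,Q)$ which stays within $e^{-aN}$ of the graph and comes that close to both of its endpoints. Let
$E_\pm=(2+P)Q\mp P$, regarded as functions of $\zeta$. At each real point one of them is at most $Ce^{-aN}$ in modulus.

Let $S_\pm$ be the set of $x\in\R$ such that $|E_\pm|\le Ce^{-aN}$ on at least half of $[x-\rho_0,x+\rho_0]$. These two closed sets cover $\R$.
By Lemma \ref{disc} neither is all of $\R$, because each of $E_\pm$ is bounded away from $0$ at one end of the curve. So they have a common point, which we translate to $0$.
By the same lemma $\varphi=1+P/2$ satisfies $|\varphi-1|\le e^{-cN}$ on $[-\rho_0,0]$. Furthermore
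$$E_+E_-=2\varphi\cdot\big((2+P)Q^2+2-P\big)-4,\qquad|E_+E_-|\le Ce^{(4|\im\zeta|-a)N}.$$
Hence $e^{-CN}\le|\varphi|\le e^{CN}$ for $|\im\zeta|<b$, if $b<a/4$. By periodicity, $|\varphi(x)-1|\ge1/4$ for some $x\in[0,2\pi L]$.
Lemma \ref{strip}, with $\rho=\min(\rho_0,b)$, gives $b\le\pi^2$. Therefore $a\le4\pi^2$.
\end{proof}

\end{document}
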